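# A quantization rule for the singular values of weighted truncated Fourier transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $n$-th singular value of the Fourier transform from a weighted $L^2$ space to $L^2(-1,1)$ with relative error tending to zero. The convergence is uniform in the bandwidth and in the weight, over classes that contain all even log-concave weights as well as the Gevrey and Sobolev weights. One formula covers polynomial, exponential and superexponential decay and the transitions between them. We evaluate it for the hyperbolic secant, Gaussian and sinc kernels.

## 1. Introduction

Let $w\ge0$ be even, bounded, and vanishing at infinity. Put $\hat g(x)=\int e^{ixt}g(t)\,dt$. The form $\frac1{2\pi}\int w|\hat g|^2$ defines a compact operator on $L^2(-1,1)$, with eigenvalues $\lambda_0(w)\ge\lambda_1(w)\ge\cdots$.

The numbers $\sqrt{2\pi\lambda_n}$ are the singular values of the truncated Fourier transform $L^2(1/w)\to L^2(-1,1)$. The $\lambda_n$ are also the Mercer eigenvalues of the stationary kernel with spectral density $w$, and the squared Kolmogorov widths of the associated smoothness class. Changing the length of the interval amounts to replacing $w$ by $w(\cdot/c)$.

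Gaillac and Gautier [GG] study $\rho_n^c=2\pi\lambda_n(\operatorname{sech}(\cdot/c))$. They explain that stable analytic continuation and statistical inverse problems require the pre-exponential factors, uniformly in $c$.

### Previous results

* **General weights.** Kac, Murdock and Szegő [KMS] treat $n\asymp c\to\infty$. For a fixed weight of polynomial decay, Widom [W1] proved $\lambda_n\sim w(\pi n/2)$. For a fixed positive weight of rapid decay, he found the leading term of $\log\lambda_n$, treating subexponential, exponential and superexponential decay separately [W2]. Finski [Fi] describes exponentially small Toeplitz eigenvalues by envelopes, also on the logarithmic scale.
* **The hyperbolic secant.** The uniform upper and lower bounds of [GG] differ by a factor exponential in $n$, and the upper bound requires $c<1$. In a fixed geometry, precise asymptotics are known for certain embeddings of analytic classes [Pa] and for the Hilbert transform between disjoint intervals [KT]. The sech kernel reduces to the latter.
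* **The prolate case $w=1_{[-c,c]}$.** Precise asymptotics are known for fixed $c$ [W2], for fixed $n$ [Fu], and at a fixed level in the plunge region [Sl, LW]. Bonami and Karoui [BK] determine $\lambda_n$ for $n\ge 2c/\pi$ up to powers of $n$ and $c$. Before the plunge, Kulikov [Ku] determines $\log(1-\lambda_n)$ up to a constant factor. Azimifard [Az] obtains counting asymptotics in windows around the plunge.

### Results

Write $q_w(x)=-xw'(x)/w(x)$, using right derivatives, with $q_w=\infty$ where $w=0$. For $0<\theta\le1$, let $\mathcal W_\theta$ consist of the weights with $w(0)=w(0+)>0$ such that $-\log w(e^t)$ is convex and nondecreasing in $t$, and
$$q_w(2x)\ge(1+\theta)\,q_w(x)\qquad\text{whenever }q_w(x)\notin[\theta,1/\theta].$$
The class $\mathcal W_\theta$ is dilation invariant. Every even log-concave weight lies in $\mathcal W_1$. The weights $e^{-|x|^p}$ and $(1+x^2)^{-p}$, $p>0$, lie in some $\mathcal W_\theta$.

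For $0<\alpha<\beta$, put $k=\alpha/\beta$ and $k'=\sqrt{1-k^2}$. Let $K=K(k)$, $K'=K(k')$ and $E=E(k)$ be the complete elliptic integrals. The measure
$$d\sigma=\frac{\beta\,dx}{\sqrt{|x^2-\alpha^2|\,|x^2-\beta^2|}}$$
satisfies $\sigma[0,\alpha]=\sigma[\beta,\infty)=K$ and $\sigma[\alpha,\beta]=K'$. For $0<a\le b$ and $v>0$ on $[0,a)$, define
$$J_v(\alpha,\beta)=\frac1{K'}\Big(\beta+\frac1\pi\int_0^\alpha\log v\,d\sigma\Big),\qquad \mathcal N(v;a,b)=\sup_{0<\alpha<a}\ \inf_{\beta\ge b}J_v(\alpha,\beta).$$
Then $\mathcal N$ is nondecreasing in $v$, $a$ and $b$. For $0<\lambda<w(0)$, put
$$b_\lambda=\sup\{x:w(x)>\lambda\},\qquad \mathcal N_w(\lambda)=\mathcal N(w/\lambda-1;\,b_\lambda,b_\lambda).$$
This function is nonincreasing and tends to $\infty$ as $\lambda\to0$. Define $\Lambda_n$ by the quantization rule $\mathcal N_w=n+\frac12$, that is,
$$\Lambda_n(w)=\sup\{\lambda<w(0):\mathcal N_w(\lambda)>n+\tfrac12\}.$$

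**Theorem 1.** *For every $\theta\in(0,1]$,*
$$\lim_{n\to\infty}\ \sup_{w\in\mathcal W_\theta}\Big|\frac{\lambda_n(w)}{\Lambda_n(w)}-1\Big|=0 .$$

For weights without abrupt drops, the rule can be solved for $\lambda$. Throughout, $\nu=n+\frac12$.

**Theorem 2.** *Uniformly over all $w\in\mathcal W_\theta$ satisfying $q_w(2x)\le(1+q_w(x))/\theta$, as $n\to\infty$,*
$$\log\lambda_n(w)=\sup_{\alpha>0}\ \inf_{\beta>\alpha}\ \frac1K\Big(\int_0^\alpha\log w\,d\sigma+\pi\beta-\pi\nu K'\Big)+o(1).$$

In the corollaries, $o(1)$ tends to zero as $n\to\infty$, **uniformly in $c\in(0,\infty)$**.

**Corollary 3 (hyperbolic secant).** *With $k=\tanh\pi c$,*
$$\rho_n^c=(1+o(1))\,2\pi\operatorname{sech}(\pi\nu K'/K).$$
*The ratio of $\rho_n^c$ to $\operatorname{sech}(\pi\nu K'/K)$ lies between two positive absolute constants for all $n\ge0$ and $c>0$.*

This gives the matching two-sided bounds sought in [GG].

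**Corollary 4 (Gaussian).** *Let $w=e^{-x^2/c^2}$, and define $k$ by $(K-E)/(kK)=c/\sqrt{c^2+2\nu}$. Then*
$$\log\lambda_n=\frac{\pi^2c^2}{4K(K-E)}-\frac{\pi\nu K'}{K}+o(1).$$
*In particular, for fixed $\gamma>0$, the eigenvalues of the kernel $e^{-\gamma(s-t)^2}$ on $[-1,1]$ are asymptotic to $\pi e^{-\gamma}(\gamma/2)^n/n!$.*

**Corollary 5 (prolate).** *For $w=1_{[-c,c]}$,*
$$\log\frac{\lambda_n}{1-\lambda_n}=o(1)+\begin{cases}\inf_{0<k<1}\pi(c/k-\nu K')/K,&\nu\ge2c/\pi,\\[2pt] \sup_{0<k<1}\pi(c-\nu K')/K,&\nu\le2c/\pi.\end{cases}$$

Thus both $\lambda_n$ and $1-\lambda_n$ are determined up to a factor $1+o(1)$ before, in and after the plunge. No rate of convergence is claimed in any of these results.

### Method and conventions

The number $\mathcal N$ is the mass of one band of an equilibrium measure. We discretize that measure to construct test spaces. This follows ideas from the theory of external fields [ST], Totik's discretization of potentials [To], and the use of prescribed zeros to estimate widths [FM]. Uniformity comes from the fact that the equilibrium density is the trace of a positive superharmonic function. The exact constant comes from a Schur test between the two bands. Standard potential theory is used as in [Ra].

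The notation $\lesssim$, $\asymp$ involves absolute constants. We prove uniform limits along arbitrary sequences, passing to subsequences freely.

Let $PW=\{\hat g:g\in L^2(-1,1)\}$, and let $\mathcal D$ be the dense subspace with $g\in C_c^\infty(-1,1)$. For bounded real $\phi$, let $N(\phi)$ be the largest dimension of a subspace of $PW$ on which $\int\phi|f|^2$ is positive definite. One may equally use subspaces of $\mathcal D$. The index $N$ is monotone in $\phi$, and
$$\lambda_n(w)>\lambda\iff N(w-\lambda)>n.$$

## 2. An obstacle problem

Write $v\in\mathcal V_\theta(a)$ if $v$ is positive and continuous on $[0,a)$, the function $-\log v(e^t)$ is convex and nondecreasing, and
$$q_v(2x)\ge(1+\theta)q_v(x)\quad\text{whenever }2x<a\text{ and }q_v(x)>2+1/\theta.\tag{1}$$
We extend $v$ evenly. If $w\in\mathcal W_\theta$, then both $w/\lambda$ and $v=w/\lambda-1$ lie in $\mathcal V_\theta(b_\lambda)$. Indeed, $q_v=q_w(1+1/v)$. For $2x<b_\lambda$ we have $v(x)\ge q_w(x)\log2$, so $q_v(x)\le q_w(x)+2$.

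We consider two kinds of data:

* **(A)** $0<a<b$, $v\in\mathcal V_\theta(a)$, and $v(a):=v(a-)>0$.
* **(B)** $a=b=b_\lambda$ and $v=w/\lambda$, where $w\in\mathcal W_\theta$ is everywhere positive.

Let $Q$ be the even function equal to $-\frac12\log v$ on $[0,a]$, to $+\infty$ on $(a,b)$, and to $0$ on $[b,\infty)$.

**Lemma 6.** *There is a largest subharmonic function $u$ on $\mathbb C$ with $u\le Q$ on $\mathbb R$ and $u\le|\operatorname{Im}z|+O(1)$. It is continuous, and $u-|\operatorname{Im}z|$ is bounded. With $\mu=\Delta u/2\pi$,*
$$u(z)=u(0)+\int_0^\infty\log|1-z^2/\xi^2|\,d\mu(\xi).\tag{2}$$
*The support of $\mu$ is $S_1\cup S_0$, and $u=Q$ there. Here $S_0=\{x\in\mathbb R:|x|\ge\beta\}$ with $\beta\ge b$, and $S_1$ is empty or equals $[-\alpha,\alpha]$ with $0<\alpha\le a$. In case (B), $S_1\neq\emptyset$ and $\alpha<b<\beta$.*

*Proof.* The function $|\operatorname{Im}z|+\min Q$ is a competitor. Let $\Sigma=\{Q<\infty\}$. Every competitor lies below the continuous function that is harmonic off $\Sigma$, equals $Q$ on $\Sigma$, and is $|\operatorname{Im}z|+O(1)$. Hence the regularized supremum $u$ is itself a competitor.

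Poisson modification shows that $u$ is harmonic off $\{u=Q\}$. The continuity principle for potentials then makes $u$ continuous. Formula (2) is the Hadamard representation of this even function. The measure $\mu$ has no atoms, and its support is unbounded because $u$ grows linearly.

On a component of $(0,\infty)\setminus\operatorname{supp}\mu$,
$$\frac{d^2}{dt^2}u(e^t)=-\int_0^\infty\frac{d\mu(\xi)}{\sinh^2(t-\log\xi)}<0.\tag{3}$$
Now $Q(e^t)$ is convex on each part of $\Sigma$, and $u\le Q$ with equality on the support. So such a component cannot have both endpoints in $(0,a]$, nor both in $[b,\infty)$. On a component $(0,x_1)$, the function $u$ strictly decreases. Then $Q(x_1)<Q(0)$, which forces $x_1>a$. This gives the form of the support.

In case (B), $Q\le0$, and $Q$ has a positive left derivative at $b$. Its Poisson integral at $b+iy$ is therefore at most a negative multiple of $y\log(1/y)$ for small $y$. Hence $u(b)\le u(b+iy)<0$, and $b\notin\operatorname{supp}\mu$. If $S_1$ were empty, then $u(0)>u(\beta)=0$, contradicting $Q\le 0$. ∎

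From now on, $\alpha,\beta,k,\sigma$ refer to these endpoints, and $T=\log(\beta/\alpha)$. Tildes refer to an arbitrary pair $\tilde\alpha<\tilde\beta$. For such a pair, let $\chi$ be the even function equal to $1$ on $[0,\tilde\alpha]$, to $\tilde\sigma[x,\tilde\beta]/\tilde K'$ on $[\tilde\alpha,\tilde\beta]$, and to $0$ beyond.

**Lemma 7.** *We have*
$$J_v(\tilde\alpha,\tilde\beta)\le\int\chi\,d\mu\quad\text{if }\tilde\alpha\le a,\ \tilde\beta\ge\beta,\tag{4}$$
$$J_v(\tilde\alpha,\tilde\beta)\ge\int\chi\,d\mu\quad\text{if }\tilde\alpha\le\alpha,\ \tilde\beta\ge b.\tag{5}$$
*In case (B), the restrictions $\tilde\alpha\le a$ in (4) and $\tilde\beta\ge b$ in (5) are unnecessary. In both cases, $\mathcal N(v;a,b)=\mu(S_1)$.*

*Proof.* The Poisson extension of $\chi$ satisfies
$$\partial_y\chi+i\partial_x\chi=-(\tilde\beta/\tilde K')\,[(\tilde\alpha^2-z^2)(\tilde\beta^2-z^2)]^{-1/2}\in H^1(\mathbb C_+).$$
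Also $\int\chi\,dx=\pi\tilde\beta/\tilde K'$. Write $u=y+u_1$ in $\mathbb C_+$. By symmetry of the Poisson kernel,
$$\int\chi(x)\,\partial_yu_1(x+iy)\,dx=\int u(x)\,\partial_y\chi(x+iy)\,dx.$$
As $y\to0$, $\partial_yu\,dx$ tends weakly to $\pi\,d\mu$. Therefore
$$\int\chi\,d\mu=\frac1{\tilde K'}\Big(\tilde\beta+\frac2\pi\int_{\tilde\beta}^\infty u\,d\tilde\sigma-\frac2\pi\int_0^{\tilde\alpha}u\,d\tilde\sigma\Big).$$
Since $u\le Q$, with equality on the support, (4) and (5) follow. In case (B), $u\le\min(0,-\frac12\log v)$ on all of $\mathbb R$, which removes the restrictions.

In particular, $J_v(\tilde\alpha,\beta)\le\mu(S_1)\le J_v(\alpha,\tilde\beta)$. The function $\inf_{\tilde\beta\ge b}J_v(\tilde\alpha,\tilde\beta)$ is continuous for $\tilde\alpha<b$ and tends to $0$ as $\tilde\alpha\to0$. This gives $\mathcal N=\mu(S_1)$, also when $S_1=\emptyset$. ∎

In case (A), $\mathcal N(\kappa v;a,b)$ is continuous in $\kappa>0$, $a$ and $b$. It tends to $0$ as $a\to0$, and to $\infty$ as $b\to\infty$. These facts follow from the definition, because $J_v$ is continuous and $K'=\log(1/k)+O(1)$.

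## 3. Regularity of the equilibrium measure

We use the weak Harnack inequality, a consequence of the Riesz decomposition. Let $h>0$ be superharmonic in a domain containing a compact set $X$ and a compact smooth arc $\Gamma$. Then
$$\int_\Gamma h\,|dz|+|\Delta h|(X)\le C\inf_Xh,\tag{6}$$
where $C$ depends only on the geometry.

Call a measure $m$ on $(0,\infty)$ *regular* if
$$dm=h(s)\frac{s\,ds}{1+s^2}$$
with $h$ positive and superharmonic in $\{\operatorname{Re}s>0\}$. Write $m(t)=m((0,t])$ and $\bar m(t)=m([t,2t])$. Call an interval $I\subset(0,\infty)$ *short* if $|I|\le\operatorname{dist}(I,0)$.

**Lemma 8.** *Let $m$ be regular, let $I$ be short, and let $I'\subset I$ be an interval.*

(a) $|I'|/|I|\lesssim m(I')/m(I)\lesssim(|I'|/|I|)^{1/2}$.

(b) *We have $\bar m(2t)\asymp\bar m(t)$. For $t\le t'\le1$,*
$$(t/t')^3\lesssim\bar m(t)/\bar m(t')\lesssim t/t',\qquad m(t)\asymp\bar m(t).$$
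*For $t\ge1$, we have $1/t\lesssim\bar m(t)/\bar m(1)\lesssim t$.*

(c) *Divide $I$ into $L=\lceil m(I)^{2/3}\rceil$ equal parts. Let $\rho$ be the step function equal on each part to the average of $m'$. Then $\rho\gtrsim m(I)/|I|$ and*
$$\int_I|m'/\rho-1|\lesssim|I|\,m(I)^{-1/3}.$$

(d) *If $g$ is bounded and $1$-periodic with mean zero, then*
$$\Big|\int_{I'}g(m(t))\,dt\Big|\lesssim\|g\|_\infty|I|\,m(I)^{-1/3}.$$

*Proof.* Rescale $I$ to unit length. Near $I$, write $h$ as a harmonic function plus a logarithmic potential. By (6), the $C^1(I)$ norm of the first and the mass of the second are $\lesssim\inf_Ih$. The functions $\log|\cdot-\zeta|$, for bounded $\zeta$, are uniformly bounded in $L^2(I)$. They differ from their averages on $L$ equal parts by $O(L^{-1/2})$ in $L^1(I)$. The factor $s/(1+s^2)$ has bounded logarithmic derivative on this scale. This proves (a) and (c).

Let $h_t=\inf_{[t,2t]}h$. By (6), $\bar m(t)\asymp h_t\min(1,t^2)$. Compare $h$ with the Green function $\log|(s+t)/(s-t)|$ outside the disc $|s-t|\le t/2$. This gives $h_{t'}\gtrsim\min(t/t',t'/t)\,h_t$, and (b) follows.

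For (d), we may assume $m(I)\ge1$. Write $1=m'/\rho+(1-m'/\rho)$. The integral of $g(m)\,dm$ over any interval is at most $\|g\|_\infty$ in modulus. So the first term contributes $\lesssim\|g\|_\infty L|I|/m(I)$. The second is bounded by (c). ∎

Introduce the edge coordinates
$$s_1(z)=\sqrt{\alpha^2/z^2-1},\qquad s_0(z)=\sqrt{z^2/\beta^2-1}.$$
They map $\{\operatorname{Re}z>0\}\setminus[\alpha,\infty)$ and $\{\operatorname{Re}z>0\}\setminus(0,\beta]$, respectively, conformally onto the right half-plane. Let $S_j^+=S_j\cap(0,\infty)$, and let $m_j$ be the image of $\mu|_{S_j^+}$ under $s_j$. A point with coordinate $s$ lies at logarithmic distance $\frac12\log(1+s^2)$ from the edge. Put
$$M=\min\{m_0(k'),m_1(k')\},\qquad T_*=\min(T,1).$$

**Lemma 9.** *The measure $m_0$ is regular. If $S_1\ne\emptyset$, then $m_1$ is regular too, and the following hold.*

(a) *$\mu(S_1)\le C_\theta(1+m_j(1))$ for $j=0,1$.*

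(b) *$m_0(k')\asymp m_1(k')$ if $T\le1$.*

(c) *In the gap $(\alpha,\beta)$, within logarithmic distance $T_*$ of either edge, $\frac{d^2}{dt^2}u(e^t)\le-M/(14T_*^2)$.*

*Proof.* Write $z=e^{t+i\vartheta}$. Put $h=\partial_\vartheta u$ for $0<\vartheta<\pi/2$, and $h(\bar z)=h(z)$. By (2), $h$ is positive and harmonic off the real axis. It is locally integrable because $u$ is continuous.

For $\vartheta>0$ we have $\partial_\vartheta h=-\partial_t^2u$. Near an interior point of $S_j^+$, Green's formula therefore gives, in the sense of distributions in $(t,\vartheta)$,
$$\Delta h=-2\,\partial_t^2Q(e^t)\otimes\delta_0(\vartheta)\le0.$$
So $h$ extends to a superharmonic function on $\{\operatorname{Re}z>0\}\setminus[\alpha,\beta]$. On $(0,\alpha)$, the measure $-\Delta h$ equals $dq_v$. Traces of a superharmonic function on parallel lines vary continuously in $L^1_{\rm loc}$. Hence $d\mu=\frac1\pi h(x)\,dx/x$ on $S_j^+$. Since $|dx/x|=s\,ds/(1+s^2)$, both measures are regular. The argument for $m_0$ also applies when $S_1=\emptyset$.

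(a) By (2) and the positivity of $h$,
$$\mu[0,x]\le u(2xe^{i\pi/4})-u(xe^{i\pi/4})\le u(2x)-u(x)+\int_0^{\pi/4}h(2xe^{i\vartheta})\,d\vartheta .$$
Taking $x=\beta$ and using (6) gives $\mu(S_1)\lesssim m_0(1)$.

Taking $x=\alpha/8$, and using $\mu[\alpha/8,\alpha]\lesssim m_1(1)$, gives $\mu(S_1)\lesssim q_v(\alpha/4)+m_1(1)$. By (6) again, $q_v(\alpha/2)-q_v(\alpha/4)\lesssim m_1(1)$. Condition (1) now bounds $q_v(\alpha/4)$ by $C_\theta(1+m_1(1))$.

(b) In the variable $\zeta=\log(z/\alpha)/T$, the function $h$ is superharmonic on the fixed domain $\{|\operatorname{Im}\zeta|<1\}\setminus[0,1]$. Since $k'^2\asymp T$, each of the intervals $\{k'\le s_j\le2k'\}$ has length $\asymp1$ and distance $\asymp1$ from the slit. By (6), their masses are comparable. Apply Lemma 8(b).

(c) Each band carries mass at least $M$ within logarithmic distance $T_*$ of its edge. Use (3) and $\sinh^2(2T_*)\le14T_*^2$. ∎

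Lemmas 9(a) and 8(b) give the following consequence:
$$\mu(S_1)\to\infty\ \Longrightarrow\ m_j(y)\to\infty\quad\text{for every fixed }y>0.\tag{7}$$
In particular, $M\to\infty$ if $\mu(S_1)\to\infty$ and $T$ stays bounded below. When the gap closes, we use the next lemma instead.

**Lemma 10.** *Suppose $\mu(S_1)\to\infty$ and $T\to0$. For each fixed $\varepsilon>0$,*
$$\inf_{\tilde\beta\ge b}J_{e^\varepsilon v}(\alpha,\tilde\beta)-\mu(S_1)\to+\infty,\qquad \sup_{\tilde\alpha\le a}J_{e^{-\varepsilon}v}(\tilde\alpha,\beta)-\mu(S_1)\to-\infty .$$

*Proof.* By (5),
$$J_{e^\varepsilon v}(\alpha,\tilde\beta)-\mu(S_1)\ge\frac{\varepsilon\tilde K}{\pi\tilde K'}+\int_{S_0}\chi\,d\mu .$$
If $\tilde k\to1$, the first term diverges. If $\tilde k\le1-\delta$, then $\chi\ge\frac12$ on $[\alpha,(1+\eta)\alpha]$ for some $\eta=\eta(\delta)>0$. The second term then diverges by (7).

Similarly, by (4),
$$\mu(S_1)-J_{e^{-\varepsilon}v}(\tilde\alpha,\beta)\ge\frac{\varepsilon\tilde K}{\pi\tilde K'}+\int_{S_1}(1-\chi)\,d\mu .$$
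Here $\chi\le\frac12$ on $[(1-\eta)\beta,\beta]$ if $\tilde k\le1-\delta$, and the same argument applies. ∎

## 4. Discretization

For $0<y\le1$, let $d\omega_y=\frac2\pi\frac{y\,ds}{y^2+s^2}$, a probability measure on $(0,\infty)$.

**Lemma 11.** *Let $m$ be regular, with $m(1)$ larger than a suitable absolute constant. There is a set $Z\subset\{t>0:m(t)+\frac14\in\mathbb N\}$ such that*
$$B(s)=|s|\exp\Big(2\sum_{t\in Z}\log\frac{|t^2-s^2|}{1+t^2}-2\int_0^\infty\log\frac{|t^2-s^2|}{1+t^2}\,dm(t)\Big)$$
*satisfies $B(iy)\lesssim1$ for $0<y\le1$. Along any sequence of pairs $(m,y)$ with $y\le1$ and $m(y)\to\infty$,*
$$B(iy)\to1,\qquad\int B\,d\omega_y\le2+o(1),\qquad\int\cos^2\big(\pi m(s)-\tfrac\pi4\big)\,d\omega_y\to\tfrac12 .$$

*Proof.* **Step 1: splitting.** First let $Z$ contain all the permitted points. Let $d(x)=\frac12-\{x+\frac14\}$, a sawtooth with mean zero. Put
$$D(t)=d(m(t))=\#(Z\cap(0,t])-m(t)+\tfrac14 .$$
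For $s>0$, integration by parts gives $\frac12\log B(s)=H(s)+R(s)$, where
$$H(s)=\int_0^{s/4}\frac{D(s-\tau)-D(s+\tau)}\tau\,d\tau,\qquad R(s)=\int_0^\infty D(t)\kappa_s(t)\,dt,$$
$$\kappa_s(t)=\frac{2t}{s^2-t^2}+\frac{2t}{1+t^2}-\frac{1_{|t-s|<s/4}}{s-t}.$$
For $s=iy$, the same holds with $H=0$ and without the last term of $\kappa_s$.

Put $p(\tau)=m([s-\tau,s+\tau])$. Since $D+m$ is nondecreasing, $D(s-\tau)-D(s+\tau)\le p(\tau)$. By Lemma 8(a), and by Lemma 8(d) on dyadic blocks, the integral defining $H$ satisfies
$$\int_0^{\tau_1}\ \le Cp(\tau_1),\qquad\Big|\int_{\tau_1}^{s/4}\Big|\le Cp(\tau_1)^{-1/3}.\tag{8}$$
Choose $p(\tau_1)=1$, or $\tau_1=s/4$ if $p(s/4)<1$. This gives $H\le C$.

On $[t,2t]$, the supremum and the total variation of $\kappa_s$ are $\lesssim e_s(t)/t$, where
$$e_s(t)=\min\Big\{1,\ \frac{t^2}{\min(|s|,1)^2},\ \frac{\max(|s|,1)^2}{t^2}\Big\}.$$
Lemma 8(d) therefore gives
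$$\Big|\int_t^{2t}D\kappa_s\Big|\lesssim e_s(t)\min\{1,\bar m(t)^{-1/3}\}.\tag{9}$$

**Step 2: the range $|s|\le1$.** Define $t_0<1$ by $m(t_0)=\frac14$. By (9) and Lemma 8(b), the ranges $t\le2|s|$ and $t\ge t_0$ contribute $O(1)$ to $R$. On $2|s|<t<t_0$, we have $D\ge0$ and $\kappa_s\le0$. Hence $B(s)\lesssim1$ for real or imaginary $s$ with $|s|\le1$.

**Step 3: the range $s\ge1$.** Fix a large absolute constant $A$. Let $t_*$ be the first dyadic $t\ge1$ with $\bar m(t)<A$, or $\infty$ if there is none. Lemma 8(b) gives $t_*\gtrsim m(1)$.

For $A$ large enough, (9) gives $B(s)\lesssim s^{1/2}$ on $[1,t_*]$. For $s\ge t_*$, use $|D|\le\frac12$ and $\int_{t_*}^\infty|\kappa_s|\le2\log(s/t_*)+C$. This gives $B(s)\lesssim t_*^{1/2}(s/t_*)^2$.

If $t_*<\infty$, delete from $Z$ one point $t_1\in[t_*/2,t_*]$. This multiplies $B$ by $(1+t_1^2)^2/(t_1^2-s^2)^2$. The factor is $O(1)$ for $|s|\le t_*/4$ and $O(t_*^4/s^4)$ for $s\ge2t_*$.

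For $t_*/4\le s\le2t_*$, the deletion replaces $D$ by $D-1_{[t_1,\infty)}$ and changes $R$ by $O(1)$. The first bound in (8) remains valid, and gives $H\le Cp(s/4)\lesssim A$. So, after the deletion,
$$B(s)\lesssim(1+s)^{1/2}\qquad(s>0).\tag{10}$$
As $m(1)\to\infty$, the factor tends to $1$ uniformly for bounded $s$. We may thus ignore the deletion on bounded sets below.

**Step 4: the limits.** Let $m(y)\to\infty$, and fix $\delta\in(0,1)$. Lemma 8(b) gives
$$\bar m(t)\gtrsim m(y)\cdot\begin{cases}(t/y)^3,&t\le y,\\ t/y,&y\le t\le1,\\ 1/t,&t\ge1.\end{cases}$$
Summing (9), we get $|R(s)|\le C_\delta\, m(y)^{-1/3}$ for $\delta y\le|s|\le y/\delta$. In particular, $B(iy)\to1$.

By (10), the complement of $[\delta y,y/\delta]$ contributes $O(\delta^{1/2})$ to both integrals in the lemma. It remains to treat each of the boundedly many dyadic intervals $I$ meeting $[\delta y,y/\delta]$. Their masses tend to infinity. The statement about $\cos^2$ follows from Lemma 8(d).

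Fix $\eta\in(0,1)$, and take $\rho$ from Lemma 8(c). Each of the $L$ parts of $I$ has mass $\gtrsim m(I)^{1/3}\to\infty$. Apply the Hardy–Littlewood maximal inequality to $m'/\rho-1$. For all $s\in I$ outside a set of measure $o(|I|)$, it gives
$$m(s+\tau/\rho(s))=m(s)+\tau+o(1)\qquad\text{uniformly for }|\tau|\le1/\eta .$$
For such $s$, (8) gives $H(s)\le g_\eta(m(s))+C\eta^{1/3}+o(1)$, where
$$g_\eta(x)=\int_\eta^{1/\eta}\frac{d(x-\tau)-d(x+\tau)}\tau\,d\tau .$$
On the exceptional set, $H\le C$. Applying Lemma 8(d) to $e^{2g_\eta}$ minus its mean, we obtain
$$\int_IB\,d\omega_y\le e^{C\eta^{1/3}}\omega_y(I)\int_0^1e^{2g_\eta}+o(1).$$
The functions $g_\eta$ are uniformly bounded above, by the proof of (8). The Fourier series of $d$ shows that $g_\eta(x)\to\log|2\cos(\pi x-\frac\pi4)|$ almost everywhere as $\eta\to0$. Hence $\int_0^1e^{2g_\eta}\to2$. Let $\eta\to0$ and then $\delta\to0$. ∎

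## 5. Test spaces with the exact constant

**Proposition 12.** *Consider a sequence of problems (A) with $\mu(S_1)=n+\frac12$ and $M\to\infty$.*

(i) *On a subspace of $PW$ of dimension $n+1$,*
$$\int_{|x|>b}|f|^2\le(1+o(1))\int_{|x|<\alpha}v|f|^2 .$$

(ii) *On a subspace of $\mathcal D$ of codimension at most $n$,*
$$\int_{|x|<a}v|f|^2\le(1+o(1))\int_{|x|>\beta}|f|^2 .$$

*Proof.* **The spaces.** Apply Lemma 11 to $m_j$, and transport the resulting set to $Z_j\subset S_j^+$. Define
$$P_1=z^n\prod_{\xi\in Z_1}\Big(1-\frac{\xi^2}{z^2}\Big),\qquad \Phi_1=z^n\Big(1-\frac{\alpha^2}{z^2}\Big)^{-1/4}\exp\int_0^\alpha\log\Big(1-\frac{\xi^2}{z^2}\Big)d\mu(\xi),$$
$$P_0=\prod_{\xi\in Z_0}\Big(1-\frac{z^2}{\xi^2}\Big),\qquad \Phi_0=\Big(1-\frac{z^2}{\beta^2}\Big)^{-1/4}\exp\int_\beta^\infty\log\Big(1-\frac{z^2}{\xi^2}\Big)d\mu(\xi).$$
The total mass of $m_1$ is $\frac n2+\frac14$, so $\#Z_1\le n/2$. Thus $P_1$ is a polynomial of degree $n$. The counting function of $Z_0$ is at most $\mu[\beta,\xi]+\frac14$. Hence $\log|P_0(z)|\le u(i|z|)+O(\log|z|)$ at infinity, and $P_0$ has exponential type at most $1$.

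Each $\Phi_j$ is holomorphic and zero-free off $S_j$. Its two boundary values are complex conjugates, with arguments $\pm(\pi m_j-\frac\pi4)$ on $S_j^+$. The function $B_j=|P_j/\Phi_j|^2$ is the function $B$ of Lemma 11 in the coordinate $s_j$. By (2) and $\mu(S_1)=n+\frac12$,
$$|\Phi_0\Phi_1|^2=\text{const}\cdot e^{2u}\,|(z^2-\alpha^2)(z^2-\beta^2)|^{-1/2}.\tag{11}$$

For (i), take $(j,l)=(0,1)$ and $f=P_0p$, with $p$ a polynomial of degree at most $n$. For (ii), take $(j,l)=(1,0)$ and $f\in\mathcal D$ divisible by $P_1$. Both spaces split into even and odd parts, which are orthogonal for any even weight. We may therefore assume that $|f|$ is even on $\mathbb R$.

In both cases, $F=f/(P_j\Phi_l)$ is bounded and holomorphic off $S_l$. In (ii), boundedness at infinity follows from (11) and $|zf(z)|=O(e^{|\operatorname{Im}z|})$. By (11),
$$|f|^2e^{-2u}\,dx=\text{const}\cdot B_j|F|^2\,d\sigma .$$

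A point $x>0$ outside $S_l$, at logarithmic distance $r$ from its edge, has $s_l(x)=\pm iy$ with $y^2=1-e^{-2r}$. On $S_j^+$ we have $k'\le y\le1$. The same holds with the bands exchanged. So Lemma 11 applies uniformly at all points of the opposite band. In particular, $B_j=1+o(1)$ on $S_l$.

Put $\|F\|^2=\int_{S_l^+}|F|^2d\sigma$. Let $\Gamma=[b,\beta]$ in (i), and $\Gamma=[\alpha,a]$ in (ii). It suffices to prove
$$\int_{S_j^+}B_j|F|^2d\sigma\le(1+o(1))\|F\|^2,\qquad\int_\Gamma B_je^{2(u-Q)}|F|^2d\sigma=o(\|F\|^2).\tag{12}$$
In case (i), these bounds also show that $f\in L^2(\mathbb R)$, so $f\in PW$.

**The opposite band.** Let $\omega_x^l$ be harmonic measure for $\mathbb C\setminus S_l$ at a real point $x$, folded onto $S_l^+$. In the coordinate $s_l$ it equals $\omega_y$. The two sides of the slit carry equal harmonic measure. Also,
$$\tfrac12|F_++F_-|=|F|\,|\cos(\pi m_l-\tfrac\pi4)| .$$
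Therefore
$$|F(x)|\le\int|F|\,|\cos(\pi m_l-\tfrac\pi4)|\,d\omega_x^l.\tag{13}$$
By Cauchy–Schwarz and Lemma 11,
$$|F(x)|^2\le(\tfrac12+o(1))\int|F|^2d\omega^l_x\qquad(x\in S_j^+).$$
For $x\in S_1^+$ and $z\in S_0^+$, direct substitution gives the symmetry
$$d\omega_z^1(x)\,d\sigma(z)=\frac2\pi\,\frac{\beta z\,dx\,dz}{(z^2-x^2)\sqrt{\alpha^2-x^2}\sqrt{z^2-\beta^2}}=d\omega_x^0(z)\,d\sigma(x).$$
Using Lemma 11 once more,
$$\int_{S_j^+}B_j|F|^2d\sigma\le(\tfrac12+o(1))\int_{S_l^+}|F(x)|^2\Big(\int B_j\,d\omega_x^j\Big)d\sigma(x)\le(1+o(1))\|F\|^2 .$$

**The gap.** Let $\tau\in[0,T]$ be the logarithmic distance from the edge of $S_j$. On $\Gamma$, the function $u-Q$ is concave in $\tau$, nonpositive, and zero at $\tau=0$. Lemmas 9(c) and 11 give
$$W:=B_je^{2(u-Q)}\lesssim\exp\Big(-\frac M{14}\min\Big\{\frac{\tau^2}{T_*^2},\frac\tau{T_*}\Big\}\Big).$$
On the gap, $d\sigma=[(1-e^{-2\tau})(1-e^{-2(T-\tau)})]^{-1/2}d\tau$. Hence $\int_\Gamma W\,d\sigma\to0$, uniformly in $T$.

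In the coordinate $s=s_l$, we have $d\sigma=[(1+s^2)(k'^2+s^2)]^{-1/2}ds$ on $S_l^+$. The gap corresponds to $s=iy$ with $0<y<k'$. If $\max(y,s)\ge k'/2$, then $d\omega_y(s)\lesssim d\sigma(s)$. By (13), $|F|\lesssim\|F\|$ where $y\ge k'/2$. This part of $\Gamma$ contributes $o(\|F\|^2)$.

Where $y\le k'/2$, we have $\tau\ge3T/4$, so $W=o(1)$ uniformly. There $d\sigma\asymp dy/k'$. Split (13) at $s=k'$. The part $s>k'$ is $\lesssim\|F\|$, as before. On the part $s\le k'$ we have $d\sigma\asymp ds/k'$, and the kernel $y/(y^2+s^2)$ is bounded on $L^2(0,\infty)$ by Hilbert's inequality. Thus $\int_{y\le k'/2}|F|^2d\sigma\lesssim\|F\|^2$. This proves (12). ∎

## 6. The rule for model symbols

Put $N(v;a,b)=N(v1_{|x|<a}-1_{|x|>b})$.

**Theorem 13.** *For $\varepsilon>0$ there is $n_0(\varepsilon,\theta)$ such that, for all $n\ge n_0$, $0<a\le b$ and $v\in\mathcal V_\theta(a)$:*

(i) *if $\mathcal N(v;a,b)>\nu$, then $N(e^\varepsilon v;a,b)>n$;*

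(ii) *if $\mathcal N(v;a,b)\le\nu$, then $N(e^{-\varepsilon}v;a,b)\le n$.*

*Proof.* Take a sequence of counterexamples with $n\to\infty$. Each remains a counterexample when $a$ is decreased slightly, so we may assume (A). Next decrease $a$ in case (i), or increase $b$ in case (ii), until $\mathcal N(v;a,b)=\nu$. The conclusion still fails.

If $T$ is bounded below, then $M\to\infty$ by (7), and Proposition 12 gives a contradiction. So assume $T\to0$. We will widen the gap.

*Case (i).* Denote the problem $(e^{\varepsilon/2}v;a,b)$ by hats. By Lemma 10, $\hat\mu(\hat S_1)-\nu\to\infty$. Choose $a^\circ<a$ with $\mathcal N(e^{\varepsilon/2}v;a^\circ,b)=\nu$, and denote this problem by circles.

Since a constraint has been removed, $u^\circ\ge\hat u$. Equality holds on $\hat S_1\cap[-a^\circ,a^\circ]$. Near an interior point of that set, $u^\circ-\hat u$ is therefore subharmonic, so $\mu^\circ\ge\hat\mu$ there. It follows that $\alpha^\circ=a^\circ<\hat\alpha$ and $\hat\mu[a^\circ,\hat\alpha]\to\infty$.

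*Case (ii).* Denote the problem $(e^{-\varepsilon/2}v;a,b)$ by hats. By Lemma 10, $\nu-\hat\mu(\hat S_1)\to\infty$. Choose $b^\circ>b$ with $\mathcal N(e^{-\varepsilon/2}v;a,b^\circ)=\nu$. Inequality (4), with $\tilde\beta=\max(b^\circ,\hat\beta)$, gives
$$\nu\le\hat\mu(\hat S_1)+2\hat\mu[\hat\beta,\tilde\beta].$$
Hence $b^\circ>\hat\beta$ and $\hat\mu[\hat\beta,b^\circ]\to\infty$. As in case (i), $\mu^\circ\ge\hat\mu$ on $[b^\circ,\infty)$, so $\beta^\circ=b^\circ$.

*Conclusion.* We claim that $M^\circ\to\infty$ in both cases. If $T^\circ>1$, this follows from (7).

Suppose $T^\circ\le1$. From the edge of a band $\hat S_j$ we removed an interval of logarithmic length $r\le T^\circ$, whose $\hat\mu$-mass diverges. By Lemma 8(a),(b), the adjacent interval of that band of logarithmic length $r/4$ also has divergent $\hat\mu$-mass. Its $\mu^\circ$-mass is at least as large. It lies in $\{s_j^\circ\le(k^\circ)'\}$, which has logarithmic length $\frac12\log(2-e^{-2T^\circ})\ge T^\circ/4$. Lemma 9(b) now gives $M^\circ\to\infty$.

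Proposition 12, applied to the circled problem, gives $N(e^\varepsilon v;a^\circ,b)>n$ in case (i), and $N(e^{-\varepsilon}v;a,b^\circ)\le n$ in case (ii). By monotonicity of $N$, either is a contradiction. ∎

## 7. Proof of Theorem 1

Fix $0<\varepsilon<\frac12$.

**Lower bound.** Let $\lambda<\Lambda_n$, $b=b_\lambda$ and $v=w/\lambda-1$. Then $\mathcal N(v;b,b)>\nu$, and
$$e^\varepsilon w/\lambda-1\ge e^\varepsilon v1_{|x|<b}-1_{|x|>b}.$$
Theorem 13(i) gives $\lambda_n>e^{-\varepsilon}\lambda$. Hence $\lambda_n\ge e^{-\varepsilon}\Lambda_n$ for $n\ge n_0$.

**Upper bound.** Suppose $\lambda_n>e^{4\varepsilon}\Lambda_n$ along a sequence of weights and indices with $n\to\infty$. Put
$$\lambda=e^\varepsilon\Lambda_n,\quad\lambda'=e^{3\varepsilon}\lambda<w(0),\quad b=b_\lambda,\quad b'=b_{\lambda'},\quad v=w/\lambda-1,\quad\phi=w/\lambda-e^{3\varepsilon}.$$
Then $\mathcal N(v;b,b)\le\nu$ and $N(\phi)>n$.

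If $w=0$ beyond $b$, then $\phi\le v1_{|x|<b}-e^{3\varepsilon}1_{|x|>b}$, contradicting Theorem 13(ii). So we may assume $w(b)=\lambda$, $w(b')=\lambda'$ and $b'<b$.

Choose $a$ with $\max(b',be^{-1/n})<a<b$. Then $\phi\le v1_{|x|<a}-3\varepsilon1_{|x|>b}$. Theorem 13(ii) forces $\mathcal N(v/\varepsilon;a,b)>\nu$ for large $n$. Hence $\mathcal N(\kappa v;a,b)=\nu$ for some $\kappa\in[1,1/\varepsilon]$. Let $u,\alpha,\beta,T,M$ belong to this problem.

*Case 1: $T\ge\delta$ for a fixed $\delta\in(0,1]$.* Then $M\to\infty$. We claim that $w(\beta)\le\varepsilon\lambda$ for large $n$.

Suppose not. The function $\psi=-\frac12\log(w/\lambda)-u$ is convex in $\log x$ on $[\alpha,\beta]$. It is at most $\frac12\log(1/\varepsilon)$ at both ends. By Lemma 9(c), $\psi\to-\infty$ at $x_1=\alpha e^{\delta/4}$ and at $x_2=\alpha e^{3\delta/4}$.

Since $\psi\ge0$ on $[b,\beta]$, we must have $x_2<b$. Hence $x_1\le be^{-\delta/2}\le a$. On $[\alpha,a]$ we have $\psi\ge\frac12\log\frac v{1+v}$, so $v(x_1)\to0$. By convexity,
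$$q_w(x_1)\,\delta/2\le\log(w(x_1)/\lambda)\to0.$$
Once $q_w(x_1)<\theta$, the definition of $\mathcal W_\theta$ gives $q_w(2^{-i}x_1)\le(1+\theta)^{-i}q_w(x_1)$. Therefore
$$\log\frac{w(0)}{w(x_1)}\le\frac{2q_w(x_1)}\theta\to0 .$$
This contradicts $w(0)>e^{3\varepsilon}\lambda$, and proves the claim.

Consequently $\phi\le\kappa v1_{|x|<a}-(1+2\varepsilon)1_{|x|>\beta}$. Proposition 12(ii) gives $N(\phi)\le n$, a contradiction.

*Case 2: $T\to0$.* By Lemma 10 and Theorem 13(ii), for every fixed $d$ and all large $n$,
$$N(e^{-2\varepsilon}v;a,b)\le n-d.\tag{14}$$
We construct a real rational function $r$, bounded on $\mathbb R$ and of degree at most $d=d(\varepsilon)$, such that
$$r^2\ge1\ \text{ on }|x|\le b',\qquad r^2\le1+\varepsilon-w/\lambda\ \text{ on }|x|\ge b.$$

Put $\ell=\log(b/b')$. If $\ell>1$, take $r=2/(1+(x/b')^{2p})$, where $p$ is an integer with $4e^{-4p}\le\varepsilon$.

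If $\ell\le1$, put $X=(x^2-b^2)/(b^2-b'^2)$. For $x\ge b$ we have $\log(x/b)\ge\frac\ell3\log(1+X)$. Convexity then gives
$$w(x)/\lambda\le(x/b)^{-3\varepsilon/\ell}\le(1+X)^{-\varepsilon}.$$
Consider the function of $X$ equal to $1+\frac\varepsilon2$ for $X\le-1$, equal to $1+\frac\varepsilon2-(1+X)^{-\varepsilon}$ for $X\ge0$, and linear in between. It is positive and continuous on $\mathbb R\cup\{\infty\}$, and depends only on $\varepsilon$. By Stone–Weierstrass, its square root has uniform rational approximants in $X$. A sufficiently close one serves as $r$.

With this $r$,
$$\phi\le e^{2\varepsilon}r^2\,\big(e^{-2\varepsilon}v1_{|x|<a}-1_{|x|>b}\big).$$
Multiplication by $r$ maps the functions of $PW$ that vanish at its poles, with multiplicity, injectively into $PW$. These functions form a subspace of codimension at most $d$. By (14),
$$N(\phi)\le N(e^{-2\varepsilon}v;a,b)+d\le n,$$
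a contradiction. ∎

## 8. Proof of Theorem 2

The additional hypothesis makes $w$ everywhere positive. Let $\mathcal E_\nu(\alpha,\beta)$ be the expression in Theorem 2, and put $L(\nu)=\sup\inf\mathcal E_\nu$, for any real $\nu>0$. Then $L$ is nonincreasing. As $\tilde\beta\downarrow\tilde\alpha$, we have $\mathcal E_\nu(\tilde\alpha,\tilde\beta)\to\log w(\tilde\alpha)$. Hence $L\le\log w(0)$. Also,
$$\mathcal E_\nu=\log\lambda+\frac{\pi K'}K\,(J_{w/\lambda}-\nu).$$

For $\lambda<w(0)$, let $\nu_\lambda=\mu(S_1)$ in problem (B). Lemma 7 gives
$$\mathcal E_{\nu_\lambda}(\tilde\alpha,\beta)\le\log\lambda\le\mathcal E_{\nu_\lambda}(\alpha,\tilde\beta)\qquad(\tilde\alpha<\beta,\ \tilde\beta>\alpha).\tag{15}$$
For $\tilde\alpha\ge\beta$, the infimum over $\tilde\beta$ is at most $\log w(\tilde\alpha)<\log\lambda$. Therefore $L(\nu_\lambda)=\log\lambda$.

By Theorem 1, it suffices to compare $\log\Lambda_n$ with $L(\nu)$.

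**Upper bound.** If $\log\lambda>L(\nu)$, then $\mathcal N_w(\lambda)\le\nu_\lambda<\nu$. Hence $\log\Lambda_n\le L(\nu)$.

**Lower bound.** Fix $\varepsilon\in(0,\frac12)$, and put $\lambda=e^{L(\nu)-\varepsilon}$, so that $\nu_\lambda>\nu$. Let $\alpha,\beta,b$ belong to problem (B) at level $\lambda$. Put
$$\lambda'=e^{-2\varepsilon}\lambda,\qquad b'=b_{\lambda'}>b,\qquad Y=\{x\in[0,\alpha]:w(x)<\lambda/\varepsilon\}.$$
On $[0,\alpha]$, the ratio of $w/\lambda'-1$ to $w/\lambda$ is $e^{2\varepsilon}-\lambda/w$. This is at least $e^\varepsilon$ off $Y$, and at least $2\varepsilon$ on $Y$. So, for $\tilde\beta\ge b'$,
$$J_{w/\lambda'-1}(\alpha,\tilde\beta)\ge J_{e^\varepsilon w/\lambda}(\alpha,\tilde\beta)-C_\varepsilon\,\tilde\sigma(Y).\tag{16}$$

Suppose first that $T$ is bounded below. On the gap, $u$ is nonpositive and concave in $\log x$, and it vanishes at $\beta$. Lemma 9(c) gives $u(\alpha)\to-\infty$, so $Y$ is eventually empty. By (5), the right side of (16) is then at least $\nu_\lambda$.

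Suppose next that $T\to0$. We show that $\tilde\sigma(Y)$ is bounded. With $\ell=\min(1,\log(b'/b))$, we have
$$d\tilde\sigma\lesssim\ell^{-1/2}(\alpha^2-x^2)^{-1/2}dx\quad\text{on }[0,\alpha].$$
This suffices unless $\ell\to0$. In that case $q_w(b')\ge2\varepsilon/\ell$, and the additional hypothesis gives $q_w\ge1/(C\ell)$ on $[b'/2,b']$, with $C=C(\varepsilon,\theta)$. Hence $Y\subset[(1-C'\ell)\alpha,\alpha]$, and $\tilde\sigma(Y)$ is again bounded. By Lemma 10, the right side of (16) eventually exceeds $\nu_\lambda$, uniformly in $\tilde\beta$.

In both cases $\mathcal N_w(\lambda')\ge\nu_\lambda>\nu$. Thus $\log\Lambda_n\ge L(\nu)-3\varepsilon$ for large $n$. ∎

**Evaluating $L$.** Suppose $w$ is strictly decreasing on $(0,\infty)$. The solutions of (B) satisfy $|u_\lambda-u_{\lambda'}|\le\frac12|\log(\lambda/\lambda')|$, because the obstacles do. So $\nu_\lambda=\mu_\lambda[-b_\lambda,b_\lambda]$ is continuous in $\lambda$. It tends to $0$ as $\lambda\to w(0)$, and to $\infty$ as $\lambda\to0$. Every $\nu>0$ therefore equals some $\nu_\lambda$. By (15), $L(\nu)$ is the value of $\mathcal E_\nu$ at an interior saddle point.

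## 9. Proofs of the corollaries

We use the classical identities
$$\int_0^\alpha x\,d\sigma=\beta\operatorname{artanh}k,\qquad\int_0^\alpha x^2d\sigma=\beta^2(K-E),$$
$$\frac d{dk}\frac{K'}K=-\frac\pi{2kk'^2K^2},\qquad\frac d{dk}\big[K(K-E)\big]=\frac{k^2K^2-(K-E)^2}{kk'^2}.$$

**Corollary 3.** For the weight $2e^{-|x|/c}$,
$$\mathcal E_\nu=\log2+\frac\beta K\Big(\pi-\frac{\operatorname{artanh}k}c\Big)-\frac{\pi\nu K'}K .$$
Its only critical point has $k=\tanh\pi c$ and $\alpha=\pi^2\nu c/(2K)$. The critical value is $\log2-\pi\nu K'/K$.

Passing to $\operatorname{sech}(x/c)$ lowers $\log w$ by at most $e^{-2x/c}$. The density of $\sigma$ increases on $[0,\alpha]$. So $\mathcal E_\nu(\alpha,\tilde\beta)$ drops by at most $c/(2\alpha)\lesssim(1+c)/\nu$, for every $\tilde\beta$. Theorem 2 and (15) now give the formula along sequences with $\nu/c\to\infty$.

Suppose instead that $\nu/c\to p<\infty$. The theorem of [KMS] states that $\#\{n:\lambda_n>\lambda\}\sim\frac{2c}\pi\operatorname{sech}^{-1}\lambda$ as $c\to\infty$, for $0<\lambda<1$. Hence $\lambda_n\to\operatorname{sech}(\pi p/2)$. This agrees with the formula, since $K\sim\pi c$ and $K'\to\pi/2$.

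It remains to treat each of the finitely many small $n$. Both sides are then comparable to $\min(1,c)^{2n+1}$. For the right side, use $e^{-\pi K'/K}\sim k^2/16$ as $k\to0$. For the upper bound on $\lambda_n$, use the functions of $PW$ vanishing to order $n$ at $0$, which satisfy $|f(x)|\lesssim|x|^n\|f\|_2$. For the lower bound, use $f=P(x)\,(x^{-1}\sin\frac x{n+1})^{n+1}$ with $\deg P\le n$. ∎

**Corollary 4.** Here
$$\mathcal E_\nu=\frac{\pi\beta-\beta^2(K-E)/c^2}K-\frac{\pi\nu K'}K .$$
Stationarity in $\beta$ at fixed $k$ gives $\beta=\pi c^2/(2(K-E))$, and the stated value. Stationarity in $k$ then gives $k^2K^2/(K-E)^2=1+2\nu/c^2$. The solution is unique, because $(K-E)/(kK)$ increases from $0$ to $1$.

For fixed $c$, let $p=e^{-\pi K'/K}$, which tends to $0$. Then $K(K-E)=2\pi^2(p+2p^2+O(p^3))$. We therefore need the critical value of
$$\frac{c^2}{8p}-\frac{c^2}4+\nu\log p+O(p),$$
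where the remainder is analytic in $p$. This value is $\nu\log\frac{ec^2}{8\nu}-\frac{c^2}4+o(1)$. The operator has kernel $\frac c{2\sqrt\pi}e^{-c^2(s-t)^2/4}$. Put $c^2=4\gamma$ and apply Stirling's formula. ∎

**Corollary 5.** For the constant function $v=e^{-L}$, the index $N(v;c,c)$ counts the $n$ with $\log\frac{\lambda_n}{1-\lambda_n}>L$. Consider problem (A) with $a<b=c$.

If $L\ge0$, then $u\ge|\operatorname{Im}z|$, with equality for real $|x|\ge c$. So $\mu\ge dx/\pi$ there, and $\beta=c$. If $L\le0$, then $u\ge|\operatorname{Im}z|+L/2$, with equality on $[-a,a]$. So $\alpha=a$. Use Lemma 7 and let $a\uparrow c$ to obtain
$$\mathcal N(e^{-L};c,c)=\begin{cases}\sup_k\,(c-LK/\pi)/K',&L\ge0,\\[2pt] \inf_k\,(c/k-LK/\pi)/K',&L\le0.\end{cases}$$
The value at $L=0$ is $2c/\pi$. For $L<0$, the infimum is attained and exceeds $2c/\pi$.

Let $L^*$ be the expression in the corollary. The last display shows that $\mathcal N>\nu$ for $L<L^*$, and $\mathcal N\le\nu$ for $L>L^*$. Theorem 13 completes the proof. ∎
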